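\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear]{natbib}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathcal C}
\newcommand{\M}{\mathcal M}
\newcommand{\Pc}{\mathcal P}
\newcommand{\K}{\mathcal K}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}
\title{A Short Proof of the Law of Large Numbers for Constrained Random Moments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Prescribe finitely many moments of a probability measure on $[0,1]$ and draw the others, up to order $n$, uniformly from all possible values. Dette, Tomecki and Venker showed that these random moments converge almost surely to those of a Bernstein--Szeg\H{o} measure, which minimizes a reversed Kullback--Leibler divergence under the constraint. We give a short proof that needs no orthogonal polynomials, Szeg\H{o} theorem or large deviations principle. It rests on one test polynomial in a least squares problem, and it yields a concentration bound that does not depend on the prescribed values. A separate argument shortens the proof of their law of large numbers for general distributions.
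\end{abstract}
\maketitle

\section{Introduction}

A moment problem asks which sequences are the moments of a measure on a given set $E\subset\R$. Its random version asks what most of these sequences look like. Let $\Pc(E)$ be the set of probability measures on $E$ all of whose moments $m_j(\mu):=\int x^j\,d\mu$ exist. The \emph{$n$-th moment space} is the convex set
\[
\M_n(E):=\{(m_1(\mu),\dots,m_n(\mu)):\mu\in\Pc(E)\},
\]
whose geometry was studied by \cite{KS}. \cite{CKS} proved that the first coordinates of a uniform point of $\M_n([0,1])$ approach the moments of the arcsine distribution
\[
\mu^0(dx):=\frac{dx}{\pi\sqrt{x(1-x)}}.
\]
\cite{GL} obtained the corresponding large deviations. Unbounded sets $E$ and other distributions were treated by \cite{DN} and \cite{DTV18}.

\cite{DTV20} turned to sections of the moment space. A \emph{constraint} $\C=\{m_{i_1}=c_{i_1},\dots,m_{i_k}=c_{i_k}\}$ prescribes the moments of orders $1\le i_1<\dots<i_k$. We write $d:=i_k$, with $d:=0$ if $k=0$.

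\begin{defn}[Admissible Constraint]
Let $\Pc^\C(E)$ consist of the measures in $\Pc(E)$ that satisfy $\C$, and let $\M_n^\C(E)$ be the set of their moment vectors of order $n$. The constraint is \emph{admissible} if $\M_d^\C(E)$ meets the interior of $\M_d(E)$.
\end{defn}

All constraints below are admissible. The main theorem of \cite{DTV20}, restated as Theorem~\ref{lln}, identifies the limit of a uniform point of $\M_n^\C([0,1])$. Their proof, the only one we know of, has three parts (numbers refer to the arXiv version). A large deviations principle is derived in canonical moments (Lemmas 5.1 and 7.1, Proposition 5.2). Its rate function is shown to be strictly convex by means of Szeg\H{o}'s theorem in the form of a sum rule (Lemma 7.3). The minimizing measure is then recovered from its recurrence coefficients by continued fractions and Stieltjes inversion (Proposition 4.4, Corollary 7.2).

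We proceed in the opposite order. A finite-dimensional maximization first produces a positive polynomial $S$ such that $\mu^0/S$ satisfies the constraint. It then suffices to show that $S\mu$ is close to $\mu^0$ when $\mu$ has typical moments. The density of the first random moments is a power of the minimum in a least squares problem. A single test polynomial shows that this minimum drops by the factor $1-\tau^2$ if $S\mu$ has a Fourier coefficient equal to $\tau$. This inequality, Lemma~\ref{key}, replaces the sum rule and the strict convexity, and no measure has to be reconstructed. Beyond elementary analysis we quote only the Fej\'er--Riesz factorization.

Several ingredients are old, and we prove them in the form needed. Lemma~\ref{dual} is the dual form of the maximum entropy method of \cite{Burg}; see \cite{LM}, \cite{BL} and \cite{BGL}. Lemma~\ref{marginal} is the Toeplitz version of formulas of \cite{Ski} and \cite{CKS}. Its Schur complement computation is standard for partial autocorrelations, see for instance \cite{Erben}. It is also classical that the maximum entropy measure maximizes the least squares error \citep[Theorem 1]{Geo}, and Lemma~\ref{key} is a quantitative form of this fact. \cite{GL} related the range of a moment to the measures $\mu^0/S$, using Szeg\H{o}'s theorem, and observed its concavity. Bounding an integral from below by shrinking a convex body is a familiar device, used for example by \cite{BK}. Our contribution is the use of Lemma~\ref{key} to join these facts, and the resulting Theorem~\ref{conc}.

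Section~\ref{sec_uniform} states the results for the uniform distribution, and Section~\ref{sec_proof} contains their complete proofs. Sections~\ref{sec_general} and~\ref{sec_proof_general} are independent of these and treat the second law of large numbers of \cite{DTV20}. We do not revisit the volume and fluctuation results of that paper.

\section{The uniform distribution on constrained moment spaces}\label{sec_uniform}

Here and in Section~\ref{sec_proof} we take $E=[0,1]$ and drop it from the notation. For $n\ge d$, admissibility makes $\M_n^\C$ a compact convex set of dimension $n-k$. Let $(m_1^{(n)},\dots,m_n^{(n)})$ be uniformly distributed on it. These vectors live on one probability space and may depend on each other in any way. Put
\[
\K(\mu^0|\mu):=\int\log\frac{d\mu^0}{d\mu}\,d\mu^0\quad\text{if }\mu^0\ll\mu,\qquad \K(\mu^0|\mu):=\infty\quad\text{otherwise}.
\]

\begin{thm}[Law of Large Numbers; {\citealp[Theorem 2.1]{DTV20}}]\label{lln}
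The function $\K(\mu^0|\,\cdot\,)$ has exactly one minimizer $\mu^\C$ on $\Pc^\C$. It is given by
\[
\mu^\C(dx)=\frac{dx}{\pi S(x)\sqrt{x(1-x)}},
\]
where $S$ is a polynomial of degree at most $i_k$ and strictly positive on $[0,1]$. For every $l\in\mathbb N$, as $n\to\infty$,
\[
(m_1^{(n)},\dots,m_l^{(n)})\to(m_1(\mu^\C),\dots,m_l(\mu^\C))\quad\text{almost surely}.
\]
\end{thm}

The convergence will follow from an explicit estimate. Substitute $x=(1+\cos\theta)/2$, so that $\mu^0$ becomes the uniform distribution of $\theta\in[0,\pi]$ and $\cos j\theta$ is a polynomial of degree $j$ in $x$. For $j\ge1$ the quantity
\[
\tau_j(\mu):=\int\cos(j\theta)\,S\,d\mu
\]
is an affine function of the first $d+j$ moments, and $\tau_j(\mu^\C)=0$. Let $\tau_j^{(n)}$ be its value at the random moment vector.

\begin{thm}[Concentration]\label{conc}
Let $j\ge1$, $l:=d+j$, $n>l$ and $0<\varepsilon<1$. Then
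\[
\mathbb P\big(|\tau_j^{(n)}|\ge\varepsilon\big)\le e\,n^{l-k}(1-\varepsilon^2)^{n-l}.
\]
\end{thm}

\begin{rem}
The bound does not involve the values $c_{i_1},\dots,c_{i_k}$. The base $1-\varepsilon^2$ cannot be lowered in general: for $k=0$, Lemma~\ref{marginal} shows that $\tau_1^{(n)}$ has a density proportional to $(1-\tau^2)^{n-1}$.
\end{rem}

\section{General distributions and universality}\label{sec_general}

Now let $E$ be $[0,1]$, $\R_+=[0,\infty)$ or $\R$. The distributions of \cite{DTV20} are defined through canonical coordinates, which we recall from \cite{DS} and \cite{DN}. The monic orthogonal polynomials of a measure $\mu\in\Pc(E)$ with infinite support satisfy
\[
P_j=(x-\alpha_j)P_{j-1}-\beta_{j-1}P_{j-2},\qquad P_0=1,\quad P_{-1}=0.
\]
For $E=\R$, the \emph{canonical coordinates} $y_1,y_2,\dots$ are $\alpha_1,\beta_1,\alpha_2,\beta_2,\dots$. Otherwise they are determined by
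\begin{equation}\label{zeta}
\alpha_j=\zeta_{2j-2}+\zeta_{2j-1},\qquad\beta_j=\zeta_{2j-1}\zeta_{2j},\qquad
\zeta_j:=\begin{cases}y_j,&E=\R_+,\\(1-y_{j-1})y_j,&E=[0,1],\end{cases}
\end{equation}
with $\zeta_0=y_0=0$. The range $U_j$ of $y_j$ is $(0,1)$ if $E=[0,1]$, it is $\R$ if $E=\R$ and $j$ is odd, and it is $(0,\infty)$ otherwise. In these three cases put $g_j(y):=y(1-y)$, $1$ and $y$, respectively. The moments define a triangular diffeomorphism from $U_1\times\dots\times U_n$ onto the interior of $\M_n(E)$, with
\begin{equation}\label{jac}
\frac{\partial m_j}{\partial y_j}=\prod_{i<j}g_i(y_i).
\end{equation}

Let $V_j$ be continuous on $\overline{U_j}$ and $C^2$ on $U_j$, with $V_{j+2}=V_j$ for $j>d$, and put $W_j:=V_j-\log g_j$. Whenever $U_j$ is unbounded, assume that $W_j(y)\ge(1+\varepsilon)\log|y|$ for large $|y|$ and some $\varepsilon>0$. In this section and in Section~\ref{sec_proof_general}, the vector $(m_1^{(n)},\dots,m_n^{(n)})$ has a density on $\M_n^\C(E)$ proportional to $\exp(-n\sum_{j\le n}V_j(y_j))$.

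Call $y_j$ \emph{free} if $j\notin\{i_1,\dots,i_k\}$. The free coordinates among $y_1,\dots,y_d$ form a vector $\mathbf y$ that ranges over an open set. By triangularity, the constraint determines $y_{i_1},\dots,y_{i_k}$ as smooth functions of $\mathbf y$. We may therefore define $W(\mathbf y):=\sum_{j\le d}W_j(y_j)$.

\begin{defn}[Generic Potentials]
The $V_j$ are \emph{generic} if each $W_j$ with $j>d$ has a unique minimizer $y_j^*$, and $W$ has finitely many minimizers $\mathbf y^1,\dots,\mathbf y^N$, each with nonsingular Hessian.
\end{defn}

Let $\mu_*$ be the measure whose canonical coordinates have period two and equal $y_j^*$ for $j>d$. It is a Kesten--McKay, Marchenko--Pastur or semicircle distribution \citep{DTV18}. Its recurrence coefficients are eventually equal to constants $\alpha$ and $\beta$. It consists of an absolutely continuous part $\mu_*^{ac}$ with support $I:=[\alpha-2\sqrt\beta,\alpha+2\sqrt\beta]$ and possibly of atoms at endpoints of $E$.

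\begin{thm}[Law of Large Numbers; {\citealp[Theorem 3.6]{DTV20}}]\label{general}
For generic $V_j$ there are weights $w_1,\dots,w_N>0$ with sum one and measures $\mu_1,\dots,\mu_N\in\Pc^\C(E)$ such that, for every $l$, the law of $(m_1^{(n)},\dots,m_l^{(n)})$ converges weakly to $\sum_qw_q\,\delta_{(m_1(\mu_q),\dots,m_l(\mu_q))}$. Moreover,
\[
\mu_q=\frac1{D_q}\,\mu_*^{ac}+\mu_q^{\mathrm{disc}},
\]
where $D_q$ is a polynomial of degree at most $i_k$, strictly positive in the interior of $I$. The measure $\mu_q^{\mathrm{disc}}$ consists of an atom at every atom of $\mu_*$ and at most $i_k$ further atoms.
\end{thm}

\begin{rem}
The arXiv version of \cite{DTV20} asserts positivity of $D_q$ on all of $I$, but this can fail at an endpoint. Take $E=\R$ and $\C=\{m_1=0\}$, with $V_j(y)=(y-1)^2$ for odd $j$ and $V_j(y)=y$ for even $j$. Then $\alpha_1=0$, $\alpha=\beta=1$ and $I=[-1,3]$, and the proof of Proposition~\ref{turan} gives $D_1(x)=1+x$.
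\end{rem}

\section{Proofs in the uniform case}\label{sec_proof}

We begin by constructing the limit. Let $L$ be the real span of $1,x^{i_1},\dots,x^{i_k}$.

\begin{lemma}\label{dual}
There is an $S\in L$, strictly positive on $[0,1]$, such that $\mu^\C:=\mu^0/S$ belongs to $\Pc^\C$.
\end{lemma}

\begin{proof}
Define a linear functional on $L$ by $\Lambda(1)=1$ and $\Lambda(x^{i_j})=c_{i_j}$. If $P\in L\setminus\{0\}$ is nonnegative on $[0,1]$, then $\int P\,d\mu$ is a nonzero, nonnegative affine function on $\M_d$. It is thus positive in the interior, and admissibility gives $\Lambda(P)>0$. Hence the convex set
\[
B:=\{P\in L: P\ge0\text{ on }[0,1],\ \Lambda(P)=1\}
\]
is compact, and it contains $1$. By Fatou's lemma, $F(P):=\int\log P\,d\mu^0$ is upper semicontinuous on $B$. Let $S$ be a maximizer, so that $F(S)\ge F(1)=0$. For $0<s\le\frac12$,
\[
0\ge\frac{F((1-s)S+s)-F(S)}s=\int\frac{\log(1-s+s/S)}s\,d\mu^0 .
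\]
The integrand is at least $-2\log2$ and tends to $1/S-1$ as $s\to0$. By Fatou's lemma again, $\int d\mu^0/S\le1$. A zero of $S$ in $[0,1]$ would make this integral infinite, so $S$ is strictly positive.

Consequently, for any $P\in L$ we have $S+s(P-\Lambda(P)S)\in B$ when $|s|$ is small. Differentiating $F$ at $s=0$ gives $\int P\,d\mu^0/S=\Lambda(P)$, which is the claim.
\end{proof}

Since $S\in L$, the integral $\int S\,d\mu$ has the same value for all $\mu\in\Pc^\C$ as for $\mu^\C$. That is,
\begin{equation}\label{prob}
S\mu\text{ is a probability measure for every }\mu\in\Pc^\C.
\end{equation}

Next we replace the moments by the coordinates $t_j:=\int\cos j\theta\,d\mu$, with $t_0=1$. This change is triangular, affine and invertible, so it preserves uniform distributions. Put $z=e^{i\theta}$. For a real polynomial $q(z)=q_0+\dots+q_lz^l$ and $t=(t_1,\dots,t_l)$,
\[
\int|q(z)|^2\,d\mu=\sum_{i,j=0}^lq_iq_j\,t_{|i-j|}=:Q_l(t;q).
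\]
We use the Fej\'er--Riesz theorem \citep[Theorems 1.2.1 and 1.2.2]{Sz}: \emph{a polynomial in $x$ of degree at most $l$ that is nonnegative on $[0,1]$ equals $|h(z)|^2$ for a real polynomial $h$ of degree at most $l$. If it is strictly positive, $h$ can be chosen without zeros in the closed unit disc.}

The compact convex set $\M_l$ is cut out by the affine inequalities that hold on it, and these correspond to the nonnegative polynomials of degree at most $l$. We thus get the Carath\'eodory--Toeplitz criterion
\begin{equation}\label{CT}
t\in\M_l\iff Q_l(t;\,\cdot\,)\text{ is positive semidefinite}.
\end{equation}
The least squares error
\[
r_l(t):=\inf\{Q_l(t;q):q_0=1\}
\]
is nonnegative on $\M_l$. It is concave, being an infimum of affine functions of $t$. We write $r_l(\mu)$ for its value at the coordinates of $\mu$.

\begin{lemma}\label{marginal}
For $n\ge l>d$, the first $l$ random moments have a density on $\M_l^\C$ proportional to $r_l^{\,n-l}$.
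\end{lemma}

\begin{proof}
The case $l=n$ is the definition, and we descend from $l+1$ to $l$. The determinant of $Q_l$ is a polynomial in $t$ which does not vanish at $\mu^\C$, so $Q_l$ is positive definite for almost every $t\in\M_l^\C$. Fix such a $t$. Minimizing $Q_{l+1}$ over $q_1,\dots,q_l$ leaves a quadratic form in $q_0$ and $q_{l+1}$, namely
\[
r_l\,(q_0^2+q_{l+1}^2)+2(t_{l+1}-a)\,q_0q_{l+1},
\]
where $a$ depends only on $t_1,\dots,t_l$. Indeed, the coefficient of $q_0^2$ is $r_l$ by definition, $Q_{l+1}$ is unchanged if the order of the $q_i$ is reversed, and $t_{l+1}$ enters $Q_{l+1}$ only through $2t_{l+1}q_0q_{l+1}$.

By \eqref{CT}, the possible values of $t_{l+1}$ are therefore $a+ur_l$ with $|u|\le1$. Setting $q_0=1$ and minimizing over $q_{l+1}$ gives $r_{l+1}=r_l(1-u^2)$. Hence
\[
\int r_{l+1}^{\,n-l-1}\,dt_{l+1}=r_l^{\,n-l}\int_{-1}^1(1-u^2)^{n-l-1}\,du.\qedhere
\]
\end{proof}

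Write $S=|h(z)|^2$ with $h$ real, of degree at most $d$ and without zeros in the closed unit disc. Put $\rho:=h(0)^{-2}$.

\begin{lemma}\label{key}
Let $j\ge1$ and $l=d+j$. Then
\[
r_l(\mu^\C)\ge\rho\qquad\text{and}\qquad r_l(\mu)\le\rho\,\big(1-\tau_j(\mu)^2\big)\quad\text{for all }\mu\in\Pc^\C.
\]
\end{lemma}

\begin{proof}
Let $q(0)=1$. Since $q/h$ is holomorphic near the closed disc, Parseval's identity gives
\[
\int|q|^2\,d\mu^\C=\frac1{2\pi}\int_{-\pi}^\pi\Big|\frac{q(z)}{h(z)}\Big|^2d\theta\ge\Big|\frac{q(0)}{h(0)}\Big|^2=\rho.
\]
For the second inequality let $\tau:=\tau_j(\mu)$ and take $q(z):=(1-\tau z^j)\,h(z)/h(0)$. By \eqref{prob},
\[
r_l(\mu)\le\rho\int(1-2\tau\cos j\theta+\tau^2)\,S\,d\mu=\rho\,(1-\tau^2).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{conc}]
Let $t^*$ be the point of $M:=\M_l^\C$ given by $\mu^\C$. The set $(1-\frac1n)t^*+\frac1nM$ lies in $M$ and has volume $n^{-(l-k)}\vol M$. On it we have $r_l\ge(1-\frac1n)\rho$, by concavity and Lemma~\ref{key}. On the set where $|\tau_j|\ge\varepsilon$, the same lemma gives $r_l\le(1-\varepsilon^2)\rho$. So by Lemma~\ref{marginal},
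\[
\mathbb P\big(|\tau_j^{(n)}|\ge\varepsilon\big)
=\frac{\int_{M\cap\{|\tau_j|\ge\varepsilon\}}r_l^{\,n-l}}{\int_Mr_l^{\,n-l}}
\le\frac{(1-\varepsilon^2)^{n-l}}{n^{-(l-k)}(1-\frac1n)^{n-l}}.
\]
Finally, $(1-\frac1n)^{n-l}\ge(1-\frac1n)^{n-1}\ge1/e$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lln}]
Take $S$ and $\mu^\C$ from Lemma~\ref{dual}. For $\mu\in\Pc^\C$,
\[
\K(\mu^0|\mu)=\int\log S\,d\mu^0+\K(\mu^0|S\mu),
\]
both sides being infinite unless $\mu^0\ll\mu$. By \eqref{prob} and Jensen's inequality, the last term is nonnegative and vanishes exactly when $S\mu=\mu^0$. Thus $\mu^\C$ is the unique minimizer.

By Theorem~\ref{conc} and the Borel--Cantelli lemma, almost surely $\tau_j^{(n)}\to0$ for all $j\ge1$. Fix such an outcome and choose $\mu_n\in\Pc^\C$ with first moments $m_1^{(n)},\dots,m_n^{(n)}$. Then $\int fS\,d\mu_n\to\int f\,d\mu^0$ for $f=\cos j\theta$, $j\ge0$. As the $S\mu_n$ are probability measures, Weierstrass' theorem extends this to all continuous $f$. The choice $f=x^l/S$ gives $m_l^{(n)}\to m_l(\mu^\C)$.
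\end{proof}

\section{Proof of the law of large numbers for general distributions}\label{sec_proof_general}

The convergence in Theorem~\ref{general} is an application of Laplace's method, as in \cite{DTV20}. The longer part of their proof is the description of $\mu_q$. We obtain it from an identity between measures, without continued fractions or Stieltjes inversion. The tool is the Tur\'an determinant, whose use for recovering a measure goes back to \cite{MN} and \cite{DoN}.

\begin{prop}\label{turan}
If the canonical coordinates of $\mu$ and $\mu_*$ agree for $j>d$, then $\mu$ has the form stated for $\mu_q$ in Theorem~\ref{general}.
\end{prop}

\begin{proof}
Let $\kappa\in\{0,1,2\}$ be the number of finite endpoints of $E$, and put $s:=d+\kappa$. By \eqref{zeta}, all terms of the sequence $\alpha_1,\beta_1,\alpha_2,\dots$ after the first $s$ have their limiting values $\alpha$ and $\beta$. For $2n>s$, the recurrence shows that $\Delta_n:=P_n^2-P_{n+1}P_{n-1}$ satisfies $\Delta_{n+1}=\beta\Delta_n$ and
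\[
\Delta_n=P_n^2-(x-\alpha)P_nP_{n-1}+\beta P_{n-1}^2
=P_n\big((\alpha-\alpha_n)P_{n-1}-\beta_{n-1}P_{n-2}\big)+\beta P_{n-1}^2.
\]
In terms of the orthonormal polynomials $p_n=P_n/\sqrt{\beta_1\cdots\beta_n}$, the polynomial
\[
T:=p_n^2-p_{n+1}p_{n-1}=\Delta_n/(\beta_1\cdots\beta_n)
\]
is thus the same for all $n>s/2$. In the interior of $I$, the first expression for $\Delta_n$ is a positive definite form in $(P_n,P_{n-1})\ne(0,0)$, so $T>0$ there. The second expression with $n=\lfloor s/2\rfloor+1$ gives $\deg T\le s$, since $\alpha_n=\alpha$ when $s$ is even. Applied to $\mu_*$ with $d=0$, the same argument gives a polynomial $T_*$ of degree at most $\kappa$, positive in the interior of $I$.

Let $J$ be the tridiagonal matrix of multiplication by $x$ in the basis $(p_n)$. For a polynomial $f$ and large $n$,
\[
\int fT\,d\mu=f(J)_{n,n}-f(J)_{n-1,n+1}.
\]
The right side involves only entries of $J$ within a fixed distance of position $(n,n)$. For large $n$ these are the same for $\mu$ and $\mu_*$. Both measures have bounded recurrence coefficients and hence compact support, so
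\begin{equation}\label{identity}
T\mu=T_*\mu_*.
\end{equation}

Now let $c$ be a finite endpoint of $E$. Induction in the recurrence, using \eqref{zeta}, gives
\[
\frac{P_n(0)}{P_{n-1}(0)}=-\zeta_{2n-1}\qquad\text{and, for }E=[0,1],\qquad\frac{P_n(1)}{P_{n-1}(1)}=(1-y_{2n-2})(1-y_{2n-1}).
\]
So the nonzero numbers $p_n(c)$ are eventually geometric, with the same ratio for $\mu$ and $\mu_*$. This has two consequences. First, $T(c)=T_*(c)=0$, so $D:=T/T_*$ is a polynomial of degree at most $d$, positive in the interior of $I$. Second, $c$ is an atom of $\mu$ if and only if it is an atom of $\mu_*$. Indeed, the atoms are the eigenvalues of $J$, that is, the points at which $\sum_np_n^2$ converges.

By \eqref{identity}, we have $\mu=\mu_*^{ac}/D$ away from the endpoints of $E$ and the at most $d$ zeros of $D$. This proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
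By \eqref{jac}, the free coordinates have a joint density proportional to
\[
\prod_{j\le n}e^{-nW_j(y_j)}g_j(y_j)^{-\nu_j},\qquad\nu_j:=j+\#\{r:i_r>j\}.
\]
Hence $\mathbf y,y_{d+1},\dots,y_n$ are independent, and $\mathbf y$ has a density proportional to $e^{-nW}R$ with $R:=\prod_{j\le d}g_j^{-\nu_j}$.

Each $W_j$ tends to infinity at both ends of $U_j$, so $W$ has compact sublevel sets. Each $e^{-W_j}$ is bounded and integrable, and $1/g_j\le\mathrm{const}\cdot e^{W_j}$ because $V_j$ is bounded below. Thus $e^{-n_0W}R$ is integrable for some $n_0$. It follows that, outside small disjoint balls around $\mathbf y^1,\dots,\mathbf y^N$, the integral of $e^{-nW}R$ is $O(e^{-n(\min W+\eta)})$ for some $\eta>0$. By Laplace's method, the integral over the $q$-th ball is asymptotic to
\[
e^{-n\min W}(2\pi/n)^{(d-k)/2}\,v_q,\qquad v_q:=R(\mathbf y^q)\det\operatorname{Hess}W(\mathbf y^q)^{-1/2}>0.
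\]
So the law of $\mathbf y$ converges to $\sum_qw_q\delta_{\mathbf y^q}$, with $w_q$ proportional to $v_q$.

For fixed $j>d$, the same tail bound holds for $e^{-nW_j}g_j^{-\nu_j}$. Comparison with an interval on which $W_j\le\min W_j+\eta/2$ gives $y_j\to y_j^*$ in probability.

Let $\mu_q$ be the measure whose first $d$ canonical coordinates are given by $\mathbf y^q$ and $\C$, and whose later ones are the $y_j^*$. The moments are continuous functions of the coordinates, which gives the convergence. Proposition~\ref{turan} gives the form of $\mu_q$.
\end{proof}

\end{document}
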